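\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=30mm,vmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\numberwithin{equation}{section}

\def\NN{\mathbb N}
\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\B{\mathfrak B}
\def\H{\mathcal H}
\def\MM{\mathcal M}
\def\Tr{\operatorname{Tr}}
\def\supp{\operatorname{supp}}
\def\conv{\operatorname{conv}}

\begin{document}

\title{Property A, expanders and the size of quasi-local algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu, Li and Zhang proved that a metric space of bounded geometry has Property~A exactly when its Roe algebra equals its quasi-local algebra. We strengthen this theorem and extend it to all uniformly locally finite coarse spaces. If Property~A fails, the uniform quasi-local algebra contains the cone over $\prod_nM_n$, and it contains a contraction at distance at least one from every operator that is bounded on some $\ell^p$ with $p\ne2$. Ozawa expected that $\prod_nM_n$ itself embeds. We show that this happens if and only if the space contains expanders, and that the same condition characterises the existence of non-compact ghost projections. Finally, we show that the $\ell^p$-analogue of the Fu--Li--Zhang theorem is false for every $p\in(1,\infty)$ other than $2$.
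\end{abstract}

\maketitle

\section{Introduction}

Two $C^*$-algebras describing the large-scale geometry of a space originate in Roe's index theory \cite{Roe88}. The Roe algebra is generated by operators of finite propagation. The larger quasi-local algebra consists of operators whose corners between distant sets are small. For metric spaces of bounded geometry, \v Spakula and Zhang \cite{SZ} showed that the two agree under Yu's Property~A \cite{Yu}, and Ozawa \cite{Oza} showed that they differ in the presence of expanders. Fu, Li and Zhang \cite[Theorem~A]{FLZ} recently closed the gap: the algebras differ whenever Property~A fails.

Ozawa's result says more than that an inclusion is proper. He embedded
\[
\MM:=\prod_{n\ge1}M_n(\CC)
\]
into the uniform quasi-local algebra of an expander, and proved that $\MM$ embeds into no uniform Roe algebra of a metric space of bounded geometry. He expected the first embedding to exist as soon as Property~A fails. In this paper, we determine how much of this stronger picture is true.

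We work with a \emph{coarse space} $X$, that is, a set with a family of subsets of $X\times X$, called \emph{entourages}, which contains the diagonal and is closed under subsets, finite unions, inverses and compositions. The entourages we choose will always be symmetric and contain the diagonal. Write $E[A]$ for the set of points $E$-related to a point of $A$, and $E^j$ for the $j$-fold composition of $E$. We call $X$ \emph{uniformly locally finite} if $N(E):=\sup_x|E[x]|<\infty$ for every entourage $E$. The main examples are metric spaces of bounded geometry, with the entourages $\{(x,y):d(x,y)\le R\}$. The space $X$ has \emph{Property~A} if for every entourage $E$ and $\varepsilon>0$ there are an entourage $F$ and probability measures $\xi_x$ on $F[x]$ such that $\|\xi_x-\xi_y\|_1<\varepsilon$ for $(x,y)\in E$.

Two sets $A,A'\subseteq X$ are \emph{$E$-separated} if $(A\times A')\cap E=\emptyset$. For a Hilbert space $\H_0$ and $T\in\B(\ell^2(X;\H_0))$, put
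\[
q_E(T):=\sup\{\|\chi_AT\chi_{A'}\|: A,A'\text{ are $E$-separated}\}.
\]
We call $T$ \emph{controlled} if $q_E(T)=0$ for some $E$, and \emph{quasi-local} if $\inf_Eq_E(T)=0$. A family $\{T_n\}$ is \emph{uniformly quasi-local} if $\inf_E\sup_nq_E(T_n)=0$. We call $T$ \emph{locally compact} if $\chi_FT$ and $T\chi_F$ are compact for all finite $F$. The \emph{Roe algebra} $C^*(X;\H_0)$ is the closure of the locally compact controlled operators, and the \emph{quasi-local algebra} $C^*_q(X;\H_0)$ consists of the locally compact quasi-local operators. For $\H_0=\CC$ they are denoted by $C^*_u(X)$ and $C^*_{uq}(X)$. An operator is a \emph{ghost} if the norms of its matrix entries vanish at infinity on $X\times X$. Embeddings of $C^*$-algebras need not be unital.

\subsection{Quasi-local algebras without Property A}

For $B\in\B(\ell^2(X))$ and $1\le p\le\infty$, let $\|B\|_{p\to p}$ be the supremum of $\|B\xi\|_p$ over finitely supported $\xi$ with $\|\xi\|_p\le1$. Our first result is the following.

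\begin{introthm}\label{thm:cone}
Let $X$ be a uniformly locally finite coarse space without Property~A. Then there is an injective $*$-homomorphism
\[
\pi:C_0((0,1])\otimes\MM\longrightarrow C^*_{uq}(X)
\]
whose range consists of ghosts. Moreover, the range contains an operator $T$ of norm one such that $\|T-B\|\ge1$ whenever $B\in\B(\ell^2(X))$ satisfies $\|B\|_{p\to p}<\infty$ for some $p\in[1,\infty]\setminus\{2\}$.
\end{introthm}

Taking $B=0$ and $B=T$ shows that neither the constant nor the range of $p$ can be improved. In \cite{FLZ}, an operator is kept away from the finite-propagation operators of one given metric, by a diagonal argument over the propagation. The lower bound in Theorem~\ref{thm:cone} makes no reference to the coarse structure. This allows us to remove metrisability from \cite[Theorem~A]{FLZ}.

\begin{introcor}\label{cor:coarse}
Let $X$ be a uniformly locally finite coarse space and $\H_0\neq0$ a Hilbert space. Then $C^*(X;\H_0)=C^*_q(X;\H_0)$ \emph{if and only if} $X$ has Property~A.
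\end{introcor}

For the largest uniformly locally finite coarse structure on $\NN$, the two uniform algebras were distinguished by Nishikawa \cite{Nis}, using random projections on expanders. See also \cite{NM} for the non-metrisable setting. Nishikawa showed as well that $\MM$ embeds into the uniform Roe algebra of this structure. For that reason the space $Z$ below has to be metric.

\begin{introcor}\label{cor:abstract}
For a metric space $X$ of bounded geometry, the following are equivalent:
\begin{enumerate}
\item $X$ has Property~A;
\item $C^*_{uq}(X)$ embeds into $C^*_u(Z)$ for some metric space $Z$ of bounded geometry;
\item there is no linear complete isometry from $\MM$ into $C^*_{uq}(X)$;
\item $C_0((0,1])\otimes\MM$ does not embed into $C^*_{uq}(X)$.
\end{enumerate}
\end{introcor}

\subsection{Ozawa's embedding problem and ghost projections}

Theorem~\ref{thm:cone} confirms Ozawa's expectation for the cone over $\MM$, and for $\MM$ as an operator space. For $\MM$ as a $C^*$-algebra the answer is different. We say that $X$ \emph{contains expanders} if there are an entourage $E$, a constant $\kappa>0$ and pairwise disjoint finite sets $Y_n\subseteq X$ with $|Y_n|\to\infty$ such that
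\[
|(E[A]\cap Y_n)\setminus A|\ge\kappa|A|\quad\text{whenever}\quad A\subseteq Y_n\text{ and }|A|\le|Y_n|/2.
\]

\begin{introthm}\label{thm:expanders}
Let $X$ be a uniformly locally finite coarse space and $\H_0\ne0$ a Hilbert space. The following are equivalent:
\begin{enumerate}
\item $X$ contains expanders;
\item $\MM$ embeds into $C^*_{uq}(X)$;
\item every separable residually finite-dimensional $C^*$-algebra embeds into $C^*_{uq}(X)$;
\item $C^*(X;\H_0)$ contains a non-compact ghost projection;
\item $C^*_q(X;\H_0)$ contains a non-compact ghost projection.
\end{enumerate}
\end{introthm}

For metric spaces, (1)$\Rightarrow$(2) is \cite[Theorem~B]{Oza}, and (1)$\Rightarrow$(4) is classical. The new content is that each condition implies (1). Quasi-local projections of block-rank one were related to asymptotic expanders in \cite{KLVZ,LSZ}, and those of bounded block-rank were reduced to that case in \cite{LZZa}. Li, Zhang and Zhu \cite{LZZb} excluded non-compact quasi-local ghost projections on sparse spaces that coarsely embed into Hilbert space, and on one space that does not. Theorem~\ref{thm:expanders} assumes neither a block structure nor a bound on ranks.

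The box space of Arzhantseva, Guentner and \v Spakula \cite{AGS} fails Property~A. It coarsely embeds into Hilbert space, so it contains no expanders. Its uniform quasi-local algebra therefore contains the cone over $\MM$ but not $\MM$, and Ozawa's expectation is false as stated.

\subsection{Other exponents}

For $1<p<\infty$, define $q_E$ on $\B(\ell^p(X))$ as above. Let $B^p_u(X)$ be the closure of the controlled operators, and $B^p_{uq}(X)$ the algebra of quasi-local ones. It was shown in \cite{SZ} that Property~A implies $B^p_u(X)=B^p_{uq}(X)$ for all these $p$, so one may ask for the converse in the same range. It holds only for $p=2$. By the \emph{Hamming graph} we mean the set of finite subsets of $\NN$ with the metric $|A\mathbin\triangle A'|$.

\begin{introthm}\label{thm:lp}
Let $X$ be a metric space of bounded geometry which coarsely embeds into the Hamming graph. Then $B^p_u(X)=B^p_{uq}(X)$ for every $p\in(1,\infty)\setminus\{2\}$. This applies to the box space of \cite{AGS}, which fails Property~A.
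\end{introthm}

We do not have a geometric characterisation of the equality for $p\ne2$. In particular, we do not know whether coarse embeddability into Hilbert space is enough.

\subsection{Outline of proofs}

The proof of Theorem~\ref{thm:cone} builds on the plan of \cite{FLZ}: take the bottom of the spectrum of a weak expander (Section~\ref{sec:prep}) and partition the space into sets that see it equally. The partition in \cite[Proposition~3.1]{FLZ} omits some points and satisfies a one-sided estimate. In Section~\ref{sec:balance}, we obtain a full partition with a two-sided estimate. In Section~\ref{sec:cone}, we use it to build isometries that amplify the spectral subspace while hardly moving mass between subsets of $X$. These isometries implement $\pi$.

Theorem~\ref{thm:expanders} is proved in Section~\ref{sec:expanders} by studying the smallest sets on which a projection has norm at least $t$. For a quasi-local projection, their size changes by a bounded factor between $t=1/2$ and $t=3/4$, and this forces one of them to contain a large expander. Property~(T) produces suitable projections from an embedding.

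Theorem~\ref{thm:lp} is proved in Section~\ref{sec:lp}. For $p\ne2$, the Schur multipliers given by powers $w^{|A\triangle A'|}$ remain contractive for some non-real $w$, which permits analytic continuation.

\section{Preparations: weak expanders and random signs}\label{sec:prep}

From now on, $X$ is a uniformly locally finite coarse space. A set $Y\subseteq X$ is \emph{bounded} if $Y\times Y$ lies in an entourage.

\subsection{Weak expanders}

In a graph, let $e(A,A')$ be the number of edges between disjoint sets $A$ and $A'$. We use the theorem that uniform local amenability implies Property~A, in contrapositive form.

\begin{thm}[{\cite[Theorem~1]{Elek}, \cite[Theorem~1]{ET}}]\label{thm:Elek}
Let $\Gamma$ be a countable graph of bounded degree, not necessarily connected, without Property~A. Then there is $c>0$ such that for every $j\in\NN$ some non-empty finite set $F$ of vertices satisfies $e(A,F\setminus A)\ge c|A|$ for all $A\subseteq F$ with $|A|\le j$.
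\end{thm}

The next statement adapts the construction of ghosts by Roe and Willett \cite{RW}; compare \cite[Section~2.1]{FLZ}.

\begin{prop}\label{prop:weak}
Suppose that $X$ fails Property~A. Then there are an entourage $E$ and $\mu\in(0,1)$ with the following property. For every finite $K\subseteq X$ and $\ell>0$, there are a non-empty finite bounded set $Y\subseteq X\setminus K$ and a positive contraction $L$ on $\ell^2(Y)$ such that $q_E(L)=0$, $L$ annihilates the constant functions, and the spectral projection $Q:=\chi_{[0,\mu]}(L)$ satisfies $\|Q\delta_x\|^2\le\ell$ for all $x\in Y$.
\end{prop}

\begin{proof}
Choose $E$ and $\varepsilon$ for which the definition of Property~A fails, and put $D:=N(E)$. Join distinct $E$-related points by an edge. For each $r\in\NN$, some component of this graph admits no measures $\xi_x$ as in the definition with $F=E^r$. The union of one such component for each $r$ is a countable graph without Property~A. Let $c\le D$ be given by Theorem~\ref{thm:Elek}, and put $\mu:=c^2/(32D^2)$.

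Take $j\ge|K|$ large and $F$ as in that theorem. Note that $|F|>j$. Write $b(A):=e(A,F\setminus A)$. Among the sets $A_0$ with $K\cap F\subseteq A_0\subseteq F$ and $|A_0|\le j$, choose one minimising $b(A_0)-\frac c2|A_0|$. Comparison with $K\cap F$ gives $\frac c2|A_0|\le D|K|$. Put $Y:=F\setminus A_0$ and $n:=j-2D|K|/c$. By minimality,
\[
e(A,Y\setminus A)\ge b(A_0\cup A)-b(A_0)\ge\tfrac c2|A|\quad\text{for}\quad A\subseteq Y\text{ with }|A|\le n.
\]
The bound on $e(A,Y\setminus A)$ passes to any connected component of $Y$. We may thus assume that $Y$ is connected, and hence bounded.

Let $\Delta$ be the Laplacian of the graph induced on $Y$, and $L:=\Delta/(2D)$. If $f$ is supported on at most $n$ points, then integrating over the level sets of $|f|^2$ and applying the Cauchy--Schwarz inequality gives
\[
\tfrac c2\|f\|^2\le\sum_{\text{edges }\{x,y\}}\big||f(x)|^2-|f(y)|^2\big|\le\langle\Delta f,f\rangle^{1/2}\sqrt{2D}\,\|f\|.
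\]
Hence $\langle Lf,f\rangle\ge2\mu\|f\|^2$. Let $t\in\NN$ satisfy $D^t\le n$. The entry $((1-L)^t)_{x,x}$ is unchanged if $1-L$ is compressed to the ball of radius $t$ about $x$. This ball has at most $n$ points, so the entry is at most $(1-2\mu)^t$. Since $Q\le(1-\mu)^{-t}(1-L)^t$, we get
\[
\|Q\delta_x\|^2\le\Big(\frac{1-2\mu}{1-\mu}\Big)^t.
\]
For large $j$ we can choose $t$ so that this is at most $\ell$.
\end{proof}

\subsection{Random signs}

The following estimate is needed for Corollary~\ref{cor:coarse} and Theorem~\ref{thm:lp}. Related Schur multiplier estimates for $p=2$ appear in \cite{Oza,LZZb}.

\begin{lem}\label{lem:signs}
Let $1<p<\infty$ and $T\in\B(\ell^p(X;\H_0))$. Let $\{s_x\}_{x\in X}$ be random variables with values in $\{-1,1\}$, such that $\PP(s_x\ne s_y)\le\delta$ for $(x,y)\in E$. Then the matrix $T':=(\EE[s_xs_y]T_{x,y})$ defines a bounded operator, and
\[
\|T-T'\|\le4q_E(T)+2(N(E)\delta)^{1/p}\|T\|.
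\]
\end{lem}

\begin{proof}
It suffices to treat the compressions of $T$ to finite sets. Then $T'=\EE[sTs]$. Let $X_\pm:=\{x:s_x=\pm1\}$, and let $Z$ be the set of $y$ such that $s$ is not constant on $E[y]$. We have
\[
T-sTs=2\chi_{X_+}T\chi_{X_-}+2\chi_{X_-}T\chi_{X_+},
\]
and $X_\pm$ is $E$-separated from $X_\mp\setminus Z$. So $\|(T-sTs)\xi\|\le4q_E(T)+2\|T\|\|\chi_Z\xi\|$ for every unit vector $\xi$. Finally, $\EE\|\chi_Z\xi\|^p\le N(E)\delta$, because $\PP(y\in Z)\le N(E)\delta$ for each $y$.
\end{proof}

\section{Spectral balancing with full partitions}\label{sec:balance}

Write $\theta_u:=\langle\cdot,u\rangle u$. Throughout this section, $\ell>0$, $Y$ is a finite set, and $\{u_x\}_{x\in Y}$ are vectors in a finite-dimensional Hilbert space $\H$ with
\[
\sum_{x\in Y}\theta_{u_x}\le1\quad\text{and}\quad\|u_x\|^2\le\ell\quad\text{for all }x\in Y.
\]
Given positive operators $A,A'$ on $\H$ and $C\subseteq Y$, put
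\[
a_x:=\langle Au_x,u_x\rangle,\qquad a'_x:=\langle A'u_x,u_x\rangle,\qquad w_{A,A'}(C):=\sum_{x\in C}\max\{a_x,a'_x\}.
\]
Note that $w_{A,A'}(Y)\le\Tr(A+A')$.

\begin{prop}\label{prop:balance}
Let $d$ be a power of two. There is a partition $Y=C_1\sqcup\dots\sqcup C_d$, with empty parts allowed, such that
\[
\big|w_{A,A'}(C_i)-d^{-1}w_{A,A'}(Y)\big|\le2^{14}\sqrt\ell\,\Tr(A+A')
\]
for all $i$ and all positive operators $A,A'$ on $\H$.
\end{prop}

For $A'=0$ this is, up to the constant, the Kadison--Singer theorem of Marcus, Spielman and Srivastava \cite{MSS}. We need the non-linear version. Its proof rests on a rounding principle of Guo, Fang and Lu \cite{GFL}, in the discrete form found by Karingula and Lovett \cite{KL}. The idea of combining this principle with determinant weights to reach Kadison--Singer is due to Akbas and Sra \cite{AS}. The rearrangement in Lemma~\ref{lem:sort} is modelled on the coordinate-by-coordinate argument in \cite[Section~3]{FLZ}.

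We use the elementary inequality
\begin{equation}\label{eq:sort}
|\max\{a,b\}-\max\{a',b'\}|+|\min\{a,b\}-\min\{a',b'\}|\le|a-a'|+|b-b'|.
\end{equation}
For a probability measure $\nu$ on a cube $\{-1,1\}^I$, the \emph{influence} of a coordinate is the sum of $|\nu(s)-\nu(s')|$ over the unordered pairs $\{s,s'\}$ that differ in exactly that coordinate. It bounds the absolute value of the mean of that coordinate.

\begin{lem}\label{lem:det}
There is a probability measure $\nu$ on $\{-1,1\}^Y$ with all influences at most $4\sqrt\ell$, such that $\sum_xs_x\theta_{u_x}\le\sqrt\ell$ for every $s\in\supp\nu$.
\end{lem}

\begin{proof}
Put $\eta:=\sqrt\ell$ and $M(s):=\sum_xs_x\theta_{u_x}$. Let $\Omega$ be the set of $s$ for which $\eta-M(s)$ is positive definite. It contains the constant vector $-1$. Let $\nu(s)$ be proportional to $\det(\eta-M(s))^2$ on $\Omega$, and zero elsewhere. For $s\in\Omega$, put $G(s):=(\eta-M(s))^{-1}$.

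Fix $x\in Y$. Suppose that $s_x=-1$, and let $s'$ be obtained by changing $s_x$ to $1$. Then $M(s')=M(s)+2\theta_{u_x}$, so $s'\in\Omega$ implies $s\in\Omega$. Let $s\in\Omega$ and $\tau:=\langle G(s)u_x,u_x\rangle$. By the formulae for rank-one perturbations, $s'\in\Omega$ exactly when $2\tau<1$, and in that case
\begin{equation}\label{eq:rankone}
\nu(s')=(1-2\tau)^2\nu(s)\quad\text{and}\quad G(s')u_x=(1-2\tau)^{-1}G(s)u_x.
\end{equation}
Consider $\EE_\nu[s_xG\theta_{u_x}G]=\EE_\nu[s_x\theta_{Gu_x}]$. By \eqref{eq:rankone}, the contribution of each $s'\in\Omega$ cancels that of $s$. The remaining terms have $s_x=-1$, so this expectation is at most $0$.

Summing over $x$ gives $\EE_\nu[GMG]\le0$. Since $GMG=\eta G^2-G$, it follows that
\[
0\le\EE_\nu[(\eta G-1)^2]\le1-\eta\,\EE_\nu G.
\]
Whether or not $s'\in\Omega$, we have $0\le\nu(s)-\nu(s')\le4\tau\nu(s)$. Hence the influence of $s_x$ is at most $4\langle(\EE_\nu G)u_x,u_x\rangle\le4\ell/\eta$.
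\end{proof}

\begin{lem}\label{lem:sort}
There is a probability measure $\sigma$ on $\{-1,1\}^Y\times\{-1,1\}^Y$ such that every $(s,t)\in\supp\sigma$ satisfies
\begin{equation}\label{eq:maxmin}
\sum_{x\in Y}\big(s_x\max\{a_x,a'_x\}+t_x\min\{a_x,a'_x\}\big)\le\sqrt\ell\,\Tr(A+A')
\end{equation}
for all positive $A,A'$, and for each $x$ the influences of $s_x$ and $t_x$ add up to at most $8\sqrt\ell$.
\end{lem}

\begin{proof}
Start with $\nu\otimes\nu$, where $\nu$ comes from Lemma~\ref{lem:det}. It has the required influences, and its support satisfies \eqref{eq:maxmin} with the summands replaced by $s_xa_x+t_xa'_x$. We correct the summands one at a time.

Fix $x$. Freezing all coordinates other than $(s_x,t_x)$ divides the cube into squares. In each square, exchange the masses at $(-1,1)$ and $(1,-1)$ if necessary, so that the larger one sits at $(-1,1)$. This exchange is induced by a symmetry of the square, so the sum of the influences of $s_x$ and $t_x$ is unchanged. By \eqref{eq:sort}, no other influence increases.

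It remains to check the new support. At $(1,1)$ and $(-1,-1)$, the old and new summands agree. If $(-1,1)$ now has positive mass, then at least one of the two mixed corners had positive mass before. The new summand $-|a_x-a'_x|$ is at most the old summand at that corner, for all $A,A'$. If $(1,-1)$ now has positive mass, then both mixed corners had positive mass before. For each $A,A'$, the new summand $|a_x-a'_x|$ equals the old summand at one of them. So the inequality is preserved in all cases.
\end{proof}

For completeness, we reproduce the rounding lemma together with its proof.

\begin{lem}[\cite{KL}]\label{lem:round}
Let $\rho$ be a finitely supported probability measure with mean $\bar\rho$ on a real vector space $V$. Let $v_1,\dots,v_m\in V$ satisfy $\|\rho-\rho(\cdot+2v_i)\|_1\le2/3$. Then there are signs $\varepsilon_i$ such that $\bar\rho+\frac13\sum_i\varepsilon_iv_i\in\conv(\supp\rho)$.
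\end{lem}

\begin{proof}
We use induction on $m$, for all $V$ simultaneously. The case $m=0$ is clear. Put $v:=v_m$, and define a probability measure on $V\times\{0,1\}\subseteq V\oplus\RR$ by
\[
\rho'(z,0):=\tfrac12\max\{\rho(z+v),\rho(z-v)\},\qquad\rho'(z,1):=\tfrac12\min\{\rho(z+v),\rho(z-v)\}.
\]
Its mean is $(\bar\rho,\beta)$, where $\beta=\frac12-\frac14\|\rho-\rho(\cdot+2v)\|_1\ge\frac13$. By \eqref{eq:sort}, $\rho'$ satisfies the hypothesis for the vectors $(v_i,0)$ with $i<m$. So for some $y=\bar\rho+\frac13\sum_{i<m}\varepsilon_iv_i$, the point $(y,\beta)$ is a convex combination of points of $\supp\rho'$.

The points $(z,1)$ in this combination have total weight $\beta$, and for them both of $z\pm v$ lie in $\supp\rho$. For the points $(z,0)$, at least one of $z\pm v$ does. Hence there is $a$ with $|a|\le1-\beta$ such that $y+tv\in\conv(\supp\rho)$ for all $t\in[a-\beta,a+\beta]$. As $\beta\ge\frac13$, this interval contains $\frac13$ if $a\ge0$, and $-\frac13$ otherwise.
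\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:balance}]
We may assume $\sqrt\ell\le2^{-14}$, since otherwise any partition works. Take $\sigma$ from Lemma~\ref{lem:sort}, viewed as a measure on $\RR^Y\oplus\RR^Y$. Let $\sigma^{*n}$ be its $n$-fold convolution, where $n:=144$. Let $e_x$ be the unit vector of the coordinate $s_x$.

Fix $x$, and let $\sigma_x$ be the average of $\sigma$ and its reflection in the coordinate $s_x$. Then $\|\sigma-\sigma_x\|_1\le8\sqrt\ell$, so $\|\sigma^{*n}-\sigma_x^{*n}\|_1\le8n\sqrt\ell$. Under $\sigma_x^{*n}$, this coordinate is a sum of $n$ independent uniform signs, and it is independent of the other coordinates. Therefore
\[
\|\sigma^{*n}-\sigma^{*n}(\cdot\pm2e_x)\|_1\le16n\sqrt\ell+2\binom n{n/2}2^{-n}\le\frac9{64}+\frac2{\sqrt n}<\frac13.
\]
Apply Lemma~\ref{lem:round} to $\sigma^{*n}\otimes\sigma^{*n}$ and the vectors $(e_x,-e_x)$. Projecting to the two factors and dividing by $n$, we obtain signs $\varepsilon_x$ such that both points
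\[
\bar\sigma\pm\frac1{3n}\sum_{x\in Y}\varepsilon_xe_x
\]
lie in $\conv(\supp\sigma)$. Both satisfy the linear inequalities \eqref{eq:maxmin}. The mean $\bar\sigma=(\bar s,\bar t)$ has $|\bar s_x|+|\bar t_x|\le8\sqrt\ell$ for each $x$. Hence
\begin{align*}
\Big|\sum_{x\in Y}\varepsilon_x\max\{a_x,a'_x\}\Big|&\le3n\sqrt\ell\,\big(\Tr(A+A')+8w_{A,A'}(Y)\big)\\
&\le2^{14}\sqrt\ell\,\Tr(A+A').
\end{align*}

The signs split $Y$ into two sets whose weights differ from $\frac12w_{A,A'}(Y)$ by at most $2^{13}\sqrt\ell\,\Tr(A+A')$. The hypotheses pass to subsets of $Y$, so we can split repeatedly. Each step halves the earlier errors, and the total error is at most $2^{14}\sqrt\ell\,\Tr(A+A')$.
\end{proof}

\section{Embedding the cone}\label{sec:cone}

\subsection{Almost local isometries}

For an integer $d\geq2$ and $K\ge1$, put
\[
k:=\Big\lfloor\frac d{\log d}\Big\rfloor,\qquad\omega(K):=\frac{6\sqrt{\log(eK^2)}}K,\qquad\alpha(d):=2\sqrt{\frac kd}+\sqrt{\frac2d}+\frac1{d^2}.
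\]
Both $\omega$ and $\alpha$ tend to zero at infinity. We start from a random subspace, as in \cite{Oza}. Random subspaces of this dimension were also used in \cite{LZZa,Nis}.

\begin{lem}\label{lem:model}
For all sufficiently large $d$, there are an isometry $v:\CC^k\to\CC^d$ and a unitary $U\in M_k(\CC)$ such that:
\begin{enumerate}
\item $\|\chi_Iv\|\le\omega(K)+2\sqrt{k/d}$ whenever $K\ge1$ and $I\subseteq\{1,\dots,d\}$ has at most $d/K^2$ elements;
\item every entry of $vUv^*$ has modulus at most $2d^{-1/2}\log d$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G$ be a $d\times k$ matrix of independent standard real Gaussians, with least singular value $s_{\min}(G)$. By \cite[Theorem~II.13]{DS}, each of the events
\[
\|\chi_IG\|\ge\sqrt{|I|}+\sqrt k+t\qquad\text{and}\qquad s_{\min}(G)\le\sqrt d-\sqrt k-t
\]
has probability at most $e^{-t^2/2}$. For $|I|=j\geq1$, take $t=2\sqrt{j\log(ed/j)}$. Since $\binom dj\le(ed/j)^j$, the events of the first kind have total probability at most $\sum_{j\ge1}e^{-j}<0.6$. So for large $d$ there is $G$ with $s_{\min}(G)\ge\sqrt d/2$ and
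\[
\|\chi_IG\|\le\sqrt k+3\sqrt{|I|\log(ed/|I|)}\quad\text{for all }I\ne\emptyset.
\]
As $s\log(e/s)$ increases on $(0,1]$, the isometry $v:=G(G^*G)^{-1/2}$ satisfies (1).

For a Haar-distributed unitary $U$, unit vectors $\xi,\eta\in\CC^k$ and $0<t<1$, we have $\PP(|\langle U\xi,\eta\rangle|>t)=(1-t^2)^{k-1}$. For $t=2d^{-1/2}\log d$ and large $d$, this is at most $d^{-3}$. A union bound over the $d^2$ entries gives (2).
\end{proof}

We now transfer $v$ to an arbitrary subspace $\H\subseteq\ell^2(Y)$ whose projection has small diagonal. We regard $\CC^k\otimes\H$ as a subspace of $\ell^2(Y;\CC^k)$.

\begin{prop}\label{prop:isometry}
Let $d$ be a sufficiently large power of two, and $U$ as in Lemma~\ref{lem:model}. Let $Y$ be a non-empty finite set, and $\H\subseteq\ell^2(Y)$ a subspace containing $e_Y:=|Y|^{-1/2}\chi_Y$. Suppose that the projection $Q$ onto $\H$ satisfies $\|Q\delta_x\|\le2^{-14}d^{-3}$ for all $x\in Y$. Then there is an isometry $W:\CC^k\otimes\H\to\ell^2(Y)$ with the following properties.
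\begin{enumerate}
\item For all $A\subseteq Y$, $K\ge1$ and $\xi\in\CC^k\otimes\H$,
\[
\|\chi_AW\xi\|\le K\|\chi_A\xi\|+(\omega(K)+\alpha(d))\|\xi\|.
\]
\item Define $J:\CC^k\to\ell^2(Y)$ by $Jz:=W(z\otimes e_Y)$. For all $B\in\B(\ell^2(Y))$ and $1\le p\le\infty$,
\[
\|U-J^*BJ\|\ge1-3d^{-2}\|B\|-3d^{-|1/p-1/2|}(\log d)^2\|B\|_{p\to p}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:balance} to $u_x:=Q\delta_x$, with $2^{14}\sqrt\ell=d^{-3}$. Note that $\langle\theta_\zeta u_x,u_x\rangle=|\zeta(x)|^2$ for $\zeta\in\H$. For $\xi=(\xi_1,\dots,\xi_k)\in\CC^k\otimes\H$, put
\[
\zeta_i:=\sqrt d\sum_{j=1}^kv_{i,j}\xi_j\in\H\qquad\text{and}\qquad V\xi:=\sum_{i=1}^d\chi_{C_i}\zeta_i.
\]
Since $v$ is an isometry, $\sum_i|\zeta_i(x)|^2=d\|\xi(x)\|^2$ for each $x$.

Let $\|\xi\|=1$. Use the balancing estimate on $C_i$ for the pair $(\theta_{\zeta_i},0)$, and sum over $i$. This gives $|\|V\xi\|^2-1|\le d^{-2}$. So $W:=V(V^*V)^{-1/2}$ is an isometry with $\|W-V\|\le d^{-2}$.

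(1). Now use the pair $(\theta_{\zeta_i},K^2\sum_j\theta_{\xi_j})$ on $C_i$. Summing over $i$, we get
\begin{multline*}
\sum_{x\in Y}\max\{|V\xi(x)|^2,K^2\|\xi(x)\|^2\}\\
\le\sum_{x\in Y}\frac1d\sum_{i=1}^d\max\{|\zeta_i(x)|^2,K^2\|\xi(x)\|^2\}+\frac{1+K^2}{d^2}.
\end{multline*}
For fixed $x$, the set $I:=\{i:|\zeta_i(x)|>K\|\xi(x)\|\}$ has at most $d/K^2$ elements, and the average over $i$ is at most $K^2\|\xi(x)\|^2+\|\chi_Iv\xi(x)\|^2$. Subtract $K^2$ from both sides and apply Lemma~\ref{lem:model}(1). If $K^2\le d$, this yields
\[
\sum_{x\in Y}\big(|V\xi(x)|^2-K^2\|\xi(x)\|^2\big)_+\le\big(\omega(K)+2\sqrt{k/d}\big)^2+\frac2d.
\]
If $K^2>d$, the same holds because the left-hand side is zero. Restricting the sum to $A$, taking square roots and replacing $V$ by $W$, we obtain (1).

(2). Put $J_0z:=V(z\otimes e_Y)$. Then $\|J^*BJ-J_0^*BJ_0\|\le3d^{-2}\|B\|$, so
\[
\|U-J^*BJ\|\ge\tfrac1k|\Tr(1-U^*J^*BJ)|\ge1-3d^{-2}\|B\|-\tfrac1k|\Tr(J_0U^*J_0^*B)|.
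\]
The matrix of $J_0U^*J_0^*$ has the constant value $\frac d{|Y|}(vU^*v^*)_{i,j}$ on $C_i\times C_j$. For large $d$ we have $d/k\le\frac32\log d$, and Lemma~\ref{lem:model}(2) gives
\[
\tfrac1k|\Tr(J_0U^*J_0^*B)|\le\frac{3(\log d)^2}{\sqrt d\,|Y|}\,\Sigma,\quad\text{where}\quad\Sigma:=\sum_{i,j}|\langle B\chi_{C_i},\chi_{C_j}\rangle|.
\]
If $p\le2$, two applications of H\"older's inequality show that
\[
\Sigma\le\sum_i\|B\chi_{C_i}\|_1\le|Y|^{1-1/p}\|B\|_{p\to p}\sum_i|C_i|^{1/p}\le|Y|\,d^{1-1/p}\|B\|_{p\to p}.
\]
If $p>2$, the same argument for $B^*$ and the conjugate exponent gives $\Sigma\le|Y|\,d^{1/p}\|B\|_{p\to p}$. In both cases (2) follows.
\end{proof}

Below, $W$ is extended by zero to $\CC^k\otimes\ell^2(Y)$, and operators on $\ell^2(Y)$ are extended by zero to $\ell^2(X)$.

\begin{lem}\label{lem:ql}
Let $Y_m\subseteq X$ be pairwise disjoint finite bounded sets. Let $d_m$, $k_m$, $\H_m$ and $W_m$ be as in Proposition~\ref{prop:isometry} for $Y_m$, with $d_m\to\infty$. Let $\{h_m\}$ be a uniformly quasi-local family of positive contractions on $\ell^2(Y_m)$, with ranges in $\H_m$. Then for all contractions $a_m\in M_{k_m}(\CC)$, the operator $\bigoplus_mW_m(a_m\otimes h_m^2)W_m^*$ is a quasi-local ghost.
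\end{lem}

\begin{proof}
Proposition~\ref{prop:isometry}(1), with $A=\{x\}$ and $K=d_m$, gives $\max_x\|W_m^*\delta_x\|\to0$. So the operator is a ghost.

Its $m$-th block is $T_m:=R_m(a_m\otimes1)R_m^*$, where $R_m:=W_m(1\otimes h_m)$. Given $\varepsilon>0$, choose $K$ with $\omega(K)\le\varepsilon$, and then $E$ with $Kq_E(h_m)\le\varepsilon$ for all $m$. Enlarge $E$ to contain $Y_m\times Y_m$ for the finitely many $m$ with $\alpha(d_m)>\varepsilon$. For these $m$ we have $q_E(T_m)=0$. For the others, Proposition~\ref{prop:isometry}(1) gives $\|\chi_AR_m\chi_{A'}\|\le3\varepsilon$ whenever $A,A'$ are $E$-separated.

Let $A,A'$ be $E^2$-separated, and put $C:=E[A]$. Since $a_m\otimes1$ commutes with $\chi_C$, for the latter $m$ we have
\[
\|\chi_AT_m\chi_{A'}\|\le\|\chi_AR_m\chi_{X\setminus C}\|+\|\chi_{A'}R_m\chi_C\|\le6\varepsilon.
\]
Hence $q_{E^2}(\bigoplus_mT_m)\le6\varepsilon$.
\end{proof}

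\subsection{Proof of Theorem~\ref{thm:cone}}

Choose large powers of two $d_m$ such that the corresponding $k_m$ are strictly increasing. Use Proposition~\ref{prop:weak} recursively to obtain pairwise disjoint sets $Y_m$ and operators $L_m,Q_m$ with $\|Q_m\delta_x\|\le2^{-14}d_m^{-3}$. Proposition~\ref{prop:isometry}, applied to the range $\H_m$ of $Q_m$, provides $W_m$, $J_m$ and $U_m$. The positive contraction $S_m:=(1-L_m/\mu)_+$ has range in $\H_m$ and fixes $e_{Y_m}$.

Choose integers $1\le n_m\le k_m$ and numbers $t_m\in(0,1]$ as follows. For odd $m$, let $(n_m,t_m)=(k_m,1)$. For even $m$, let $(n_m,t_m)$ run through all pairs of a positive integer and a rational number in $(0,1]$. Regard $M_{n_m}(\CC)$ as a corner of $M_{k_m}(\CC)$. For $f\in C_0((0,1])$ and $a=(a_n)_n\in\MM$, put
\[
\pi(f\otimes a):=\bigoplus_mW_m\big(a_{n_m}\otimes f(t_mS_m)\big)W_m^*.
\]
Since $f(0)=0$, the operator $f(t_mS_m)$ is supported on $\H_m$. So this formula defines a $*$-homomorphism on $C_0((0,1])\otimes\MM=C_0((0,1],\MM)$. For every $F$ in this algebra,
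\begin{equation}\label{eq:eval}
J_m^*\pi(F)J_m=F(t_m)_{n_m}.
\end{equation}
The even indices show that $\pi$ is injective.

Let $0\le f\le1$. The functions $\lambda\mapsto f(t(1-\lambda/\mu)_+)$ with $t\in[0,1]$ form a compact subset of $C([0,1])$. To any given accuracy, they can therefore be approximated by polynomials of bounded degree. All the $L_m$ are supported in one entourage, so the family $\{f(t_mS_m)\}$ is uniformly quasi-local. By Lemma~\ref{lem:ql}, $\pi(f^2\otimes a)$ is a quasi-local ghost. Such tensors span a dense subspace, so the whole range of $\pi$ consists of quasi-local ghosts.

Finally, let $\iota(t):=t$. Choose a contraction $a\in\MM$ with $a_{k_m}=U_m$ for odd $m$, and put $T:=\pi(\iota\otimes a)$. Then $\|T\|=1$. Suppose that $\|B\|_{p\to p}<\infty$ with $p\ne2$. By \eqref{eq:eval}, for odd $m$ we have
\[
\|T-B\|\ge\|U_m-J_m^*\chi_{Y_m}B\chi_{Y_m}J_m\|.
\]
By Proposition~\ref{prop:isometry}(2), the right-hand side has lower limit at least $1$. \qed

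\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:coarse}]
Suppose that $X$ fails Property~A. Let $T$ be as in Theorem~\ref{thm:cone}, and let $P$ be a rank-one projection on $\H_0$. Then $T\otimes P\in C^*_q(X;\H_0)$. The compression of a controlled operator to $\ell^2(X)\otimes P\H_0$ is controlled, and hence bounded on $\ell^1(X)$. So $T\otimes P$ has distance one from $C^*(X;\H_0)$.

The other direction is the theorem of \cite{SZ} in the metric case. In general, let $T\in C^*_q(X;\H_0)$, and take $\xi_x$ and $F$ from the definition of Property~A for given $E$ and $\varepsilon$. Let $s_x$ be the sign of $\sum_z\xi_x(z)^{1/2}g_z$, where the $g_z$ are independent standard Gaussians. Then $\PP(s_x\ne s_y)$ is the angle between $\xi_x^{1/2}$ and $\xi_y^{1/2}$ divided by $\pi$, which is at most $\sqrt\varepsilon$ for $(x,y)\in E$. Also $\EE[s_xs_y]=0$ for $(x,y)\notin F^2$. So the operator $T'$ from Lemma~\ref{lem:signs} is controlled and locally compact. Choosing first $E$ and then $\varepsilon$ makes $\|T-T'\|$ arbitrarily small.
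\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:abstract}]
Corollary~\ref{cor:coarse} gives (1)$\Rightarrow$(2), and Theorem~\ref{thm:cone} gives (4)$\Rightarrow$(1). We have (3)$\Rightarrow$(4) because $a\mapsto\iota\otimes a$ is a complete isometry. For (2)$\Rightarrow$(3), we check that the proof of \cite[Theorem~A]{Oza} excludes any complete isometry $\phi:\MM\to C^*_u(Z)$.

Fix $R\in\NN$, let $N$ bound the cardinalities of $R$-balls in $Z$, and let $n>9N^2$. Take unitaries $u_1,\dots,u_{n^2}\in M_n(\CC)$ that are orthogonal for the trace. We claim that for some $i$, every contraction $a\in\MM$ with $a_n=u_i$ has $\phi(a)$ at distance at least $1/2$ from the operators of propagation at most $R$.

Otherwise, for each $i$ choose such an $a^{(i)}$ and an operator $c_i$ of propagation at most $R$ with $\|\phi(a^{(i)})-c_i\|<1/2$. Since $\|n^{-2}\sum_iu_i\otimes\overline{u_i}\|=1$ and $\phi$ is a complete isometry, $c:=n^{-2}\sum_ic_i\otimes\overline{u_i}$ has norm greater than $1/2$. On the other hand, each entry $c_{x,y}\in M_n(\CC)$ has Hilbert--Schmidt norm at most $\frac32n^{-1/2}$. The Schur test gives $\|c\|\le\frac32Nn^{-1/2}<1/2$, which proves the claim.

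Apply the claim to every $R\in\NN$, using distinct values of $n$. A contraction $a\in\MM$ with all the prescribed coordinates has $\phi(a)\notin C^*_u(Z)$, a contradiction.
\end{proof}

\section{Ghost projections and expanders}\label{sec:expanders}

\subsection{Expanders from projections}

For a projection $P$ on $\ell^2(X;\H_0)$ and $A\subseteq X$, put
\[
\lambda_P(A):=\|\chi_AP\chi_A\|=\|P\chi_AP\|.
\]
The second expression shows that $\lambda_P$ is monotone and subadditive. Also, $\lambda_P(A)$ is the supremum of the values on finite subsets of $A$. For $Z\subseteq X$ and $t\in(0,1)$, put
\[
m_P(Z,t):=\min\{|A|:A\subseteq Z\text{ is finite and }\lambda_P(A)\ge t\},
\]
with $\min\emptyset=\infty$. The next lemma is where it matters that $P$ is a projection.

\begin{lem}\label{lem:boost}
If $q_E(P)\le1/4$ and $\lambda_P(A)\ge1/4$, then $\lambda_P(E[A])\ge3/4$.
\end{lem}

\begin{proof}
Let $\eta$ be a unit vector supported in $A$ with $P\eta\ne0$. Then $\|\chi_{X\setminus E[A]}P\eta\|\le1/4$. Testing $P\chi_{E[A]}P$ on $P\eta/\|P\eta\|$ gives $\lambda_P(E[A])\ge1-(16\|P\eta\|^2)^{-1}$. Now let $\|P\eta\|^2$ tend to $\lambda_P(A)$.
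\end{proof}

\begin{prop}\label{prop:plateau}
Let $\{P_n\}$ be a uniformly quasi-local family of projections on spaces $\ell^2(X;\H_n)$. Let $Z_n\subseteq X$ and $C\ge1$. Suppose that the numbers $m_{P_n}(Z_n,1/2)$ are finite and tend to infinity, and that
\[
m_{P_n}(Z_n,3/4)\le C\,m_{P_n}(Z_n,1/2)\quad\text{for all }n.
\]
Then $X$ contains expanders.
\end{prop}

\begin{proof}
Choose $L\in\NN$ with $(20/19)^L>C$. Put $\varepsilon:=1/(16L)$ and $t_i:=\frac12+4i\varepsilon$ for $0\le i\le L$. Choose $E$ with $q_E(P_n)\le\varepsilon$ for all $n$, and an integer $r\ge\varepsilon^{-2}$.

Fix $n$, and write $P:=P_n$ and $m(t):=m_P(Z_n,t)$. By the choice of $L$, there is $i<L$ with $m(t_{i+1})<\frac{20}{19}m(t_i)$. Choose $A\subseteq Z_n$ with $|A|=m(t_{i+1})$ and $\lambda_P(A)\ge t_{i+1}$.

Claim: no two subsets of $A$ with at least $|A|/20$ elements each are $E^r$-separated. Suppose that $A_1,A_2$ are such subsets. Take a unit vector $\xi$ supported in $A$ with $\langle P\xi,\xi\rangle\ge t_{i+1}-\varepsilon$. For some $1\le j\le r$, the restriction of $\xi$ to $E^j[A_1]\setminus E^{j-1}[A_1]$ has norm at most $\varepsilon$. The sets
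\[
B_1:=A\cap E^{j-1}[A_1]\supseteq A_1\quad\text{and}\quad B_2:=A\setminus E^j[A_1]\supseteq A_2
\]
are $E$-separated. With $\xi':=\chi_{B_1\cup B_2}\xi$, we get
\[
t_{i+1}-\varepsilon\le\langle P\xi',\xi'\rangle+2\varepsilon\le\max\{\lambda_P(B_1),\lambda_P(B_2)\}+3\varepsilon.
\]
So $\lambda_P(B_1)\ge t_i$ or $\lambda_P(B_2)\ge t_i$. But both sets have at most $\frac{19}{20}|A|<m(t_i)$ elements. This contradiction proves the claim.

We extract expanders by a maximality argument, as in \cite{KLVZ}. Let $K\subseteq X$ be finite, and take $n$ so large that $|A|\ge2|K|$. Put $A':=A\setminus K$, and $\partial B:=(E^r[B]\cap A')\setminus B$ for $B\subseteq A'$. Choose $B\subseteq A'$, possibly empty, of maximal cardinality subject to $|B|\le\frac23|A'|$ and $|\partial B|\le\frac14|B|$. The set $A'\setminus(B\cup\partial B)$ has at least $|A'|/6$ elements and is $E^r$-separated from $B$. By the claim, $|B|<|A'|/10$.

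Put $Y:=A'\setminus B$. If $D\subseteq Y$ is non-empty and $|D|\le|Y|/2$, then $|B\cup D|\le\frac23|A'|$. By maximality,
\[
\tfrac14(|B|+|D|)<|\partial(B\cup D)|\le|\partial B|+|(E^r[D]\cap Y)\setminus D|.
\]
Hence $|(E^r[D]\cap Y)\setminus D|>|D|/4$. The set $Y$ avoids $K$, its size tends to infinity with $n$, and $E^r$ depends on neither $K$ nor $n$. Repeating the construction gives the required sequence.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:expanders}}

The implications (2)$\Rightarrow$(3) and (4)$\Rightarrow$(5) are immediate.

\medskip
(1)$\Rightarrow$(4) and (1)$\Rightarrow$(2). Let $Q_n$ be the projection onto the constant functions on $Y_n$. The graphs induced by $E$ on the $Y_n$ are connected. By Cheeger's inequality, their Laplacians have a uniform spectral gap. So $\bigoplus_nQ_n$ is a non-compact ghost projection in $C^*_u(X)$, and tensoring with a rank-one projection gives (4).

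After passing to a subsequence, we can apply Proposition~\ref{prop:isometry} to the ranges of the $Q_n$, with $k_n\ge n$. By Lemma~\ref{lem:ql}, the map $(a_n)_n\mapsto\bigoplus_nW_n(a_n\otimes Q_n)W_n^*$ embeds $\MM$ into $C^*_{uq}(X)$.

\medskip
(3)$\Rightarrow$(1). We tensor representations of a Kazhdan group with their conjugates, a device familiar from Wassermann's work \cite{Was}. The group $\Gamma:=\mathrm{SL}_3(\mathbb Z)$ has Property~(T). Hence its full $C^*$-algebra contains a projection $z$ which acts in each unitary representation as the projection onto the invariant vectors (see \cite[Chapter~17]{BO}). Choose irreducible unitary representations $\rho_n$ of $\Gamma$ with finite dimensions $r_n\to\infty$. For example, these arise from the doubly transitive actions of $\Gamma$ on the projective planes over prime fields.

Let $\mathcal A$ be the $C^*$-algebra generated by $\rho:=\bigoplus_n\rho_n$. By (3), there is an embedding $\pi:\mathcal A\to C^*_{uq}(X)$. Put
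\[
P_n:=(\pi\otimes\mathrm{id})\big((\rho\otimes\overline{\rho_n})(z)\big)\in\B(\ell^2(X;\CC^{r_n})).
\]
This projection is non-zero, because $\rho_n\otimes\overline{\rho_n}$ has a non-zero invariant vector and $\pi$ is injective. If a finite sum $\sum_gc_gg$ is within $\varepsilon$ of $z$, then
\[
q_E(P_n)\le\varepsilon+\sum_g|c_g|\,q_E\big(\pi(\rho(g))\big)\quad\text{for all }n.
\]
So $\{P_n\}$ is uniformly quasi-local.

A unit vector $\xi$ in the range of $P_n$ corresponds to an operator $\CC^{r_n}\to\pi(1)\ell^2(X)$ of Hilbert--Schmidt norm one which intertwines $\rho_n$ and $\pi\circ\rho$. By Schur's lemma, this operator is $r_n^{-1/2}$ times an isometry. Hence $\|\xi(x)\|^2\le1/r_n$ for every $x$, which means that $\lambda_{P_n}(\{x\})\le1/r_n$. It follows that $r_n/2\le m_{P_n}(X,1/2)<\infty$. Choose $E$ with $\sup_nq_E(P_n)\le1/4$. By Lemma~\ref{lem:boost}, Proposition~\ref{prop:plateau} applies with $Z_n=X$ and $C=N(E)$.

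\medskip
(5)$\Rightarrow$(1). Let $P\in C^*_q(X;\H_0)$ be a non-compact ghost projection. Choose $E$ with $q_E(P)\le1/4$, and put $N:=N(E)$. Given $n\ge1$, choose a finite set $F$ such that $\|P_{x,x}\|\le1/n$ for $x\notin F$. Put
\[
F_j:=E^j[F],\qquad X_j:=X\setminus F_j,\qquad m_j:=m_P(X_j,1/2)\qquad\text{for }j\ge0.
\]
By subadditivity, $m_j\ge n/2$. Since $\chi_{F_j}P$ is compact and $P$ is not, we have $\lambda_P(X_j)=1$, so $m_j<\infty$. By Proposition~\ref{prop:plateau}, it suffices to find $j$ with $m_P(X_j,3/4)\le2N^2m_j$.

Suppose that there is no such $j$. If $A\subseteq X_{j+1}$, then $E[A]\subseteq X_j$. So Lemma~\ref{lem:boost} shows that
\begin{equation}\label{eq:growth}
|A|>2Nm_j\quad\text{whenever}\quad A\subseteq X_{j+1}\text{ and }\lambda_P(A)\ge1/4.
\end{equation}
In particular $m_{j+1}>2Nm_j$, and hence $m_j\ge(2N)^j$.

Let $j\ge1$, and choose $A\subseteq X_j$ with $|A|=m_j$ and $\lambda_P(A)\ge1/2$. By \eqref{eq:growth} we have $\lambda_P(A\cap X_{j+1})<1/4$, so $\lambda_P(A\cap F_{j+1})\ge1/4$. Applying \eqref{eq:growth} with $j-1$ to this last set gives
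\[
(2N)^j\le2Nm_{j-1}<|A\cap F_{j+1}|\le N^{j+1}|F|.
\]
This is false for large $j$. \qed

\section{Quasi-locality on \texorpdfstring{$\ell^p$}{lp}}\label{sec:lp}

Fix $p\in(1,\infty)\setminus\{2\}$, with conjugate exponent $p'$. For $A\subseteq X$, $w\in\CC$ and $T\in\B(\ell^p(X))$, let $M_{A,w}(T)$ be obtained by multiplying $T_{x,y}$ by $w$ whenever exactly one of $x,y$ lies in $A$.

\begin{lem}\label{lem:lens}
There is a convex open set $\Omega\subseteq\CC$ containing $(-1,1)$ such that $\|M_{A,w}(T)\|\le\|T\|$ for all $w\in\Omega$ and all $A$ and $T$.
\end{lem}

\begin{proof}
The set of $w$ for which the inequality always holds is convex, and it contains $\pm1$. It suffices to show that it has $0$ as an interior point.

Let $a:=1/3$, $b:=2/3$ and $|\zeta|=1$. Define functions $f_1,f_2,g_1,g_2$ on $A$ by
\[
(f_1,f_2):=(\zeta a^{1/p},b^{1/p})\quad\text{and}\quad(g_1,g_2):=(\bar\zeta a^{1/p'},b^{1/p'}),
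\]
and on $X\setminus A$ by the same formulae with the indices $1$ and $2$ exchanged. Then $|f_1|^p+|f_2|^p=1=|g_1|^{p'}+|g_2|^{p'}$. By H\"older's inequality, $\|g_1Tf_1+g_2Tf_2\|\le\|T\|$. Comparing entries, we see that this operator is $M_{A,w}(T)$ for
\[
w=\zeta a^{1/p}b^{1/p'}+\bar\zeta a^{1/p'}b^{1/p}.
\]
The two coefficients differ because $p\ne2$. So as $\zeta$ varies, $w$ traces a non-degenerate ellipse centred at $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Let $\phi$ be a coarse embedding of $X$ into the Hamming graph, and put $\psi(x,y):=|\phi(x)\mathbin\triangle\phi(y)|$. For $T\in\B(\ell^p(X))$ and $w\in\Omega$, consider the matrix
\[
T_w:=\big(w^{\psi(x,y)}T_{x,y}\big)_{x,y\in X}.
\]
On any finite subset of $X$, it is obtained from $T$ by applying finitely many of the maps $M_{A_i,w}$, where $A_i:=\{x:i\in\phi(x)\}$. By Lemma~\ref{lem:lens}, $\|T_w\|\le\|T\|$. The map $w\mapsto T_w$ is bounded and has holomorphic entries, so it is holomorphic in norm.

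Its $j$-th Taylor coefficient at $0$ is supported on $\{(x,y):\psi(x,y)=j\}$, and hence is controlled. So the image of $T_w$ in the Banach space $\B(\ell^p(X))/B^p_u(X)$ vanishes for $w$ near $0$. By the identity theorem, $T_w\in B^p_u(X)$ for all $w\in\Omega$.

Now let $T$ be quasi-local and $0<w<1$. Take independent signs $\tau_i$ with mean $w$, and put $s_x:=\prod_{i\in\phi(x)}\tau_i$. Then $\EE[s_xs_y]=w^{\psi(x,y)}$. As $w\to1$, the probabilities $\PP(s_x\ne s_y)=\frac12(1-w^{\psi(x,y)})$ tend to zero uniformly on each entourage. By Lemma~\ref{lem:signs}, $T_w\to T$ in norm. Hence $T\in B^p_u(X)$.

It remains to treat the example. It is proved in \cite{AGS} that the box space constructed there is coarsely equivalent to a coarse disjoint union of finite spaces with walls, each carrying its wall metric. Each of these embeds isometrically into a finite Hamming cube. Place the cubes on disjoint sets of coordinates, and add $n$ further coordinates equal to $1$ to all points of the $n$-th cube. This gives a coarse embedding into the Hamming graph.
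\end{proof}

\end{document}
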